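\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ais}{ai-semiring}
\newcommand{\PG}{\mathcal{P}(G)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Identities of power groups: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev and Volkov proved that the semiring of all subsets of a finite non-abelian solvable group has no finite identity basis. We give a one-page proof that works for every finite non-abelian group and rests on two applications of the pigeonhole principle. A separate short argument yields their theorems on Hall relations, involution power semigroups and block-groups, again with no solvability assumption.
\end{abstract}

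\maketitle

\section{Introduction}
\label{sec:intro}

We presuppose only the basic language of universal algebra, as found in~\cite{BS}.

An \emph{additively idempotent semiring}, or \emph{\ais}, is an algebra $(S,+,\cdot)$ in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and multiplication distributes over addition on both sides. The set $\PG$ of all subsets of a group $G$, the empty one included, is an \ais\ under union and element-wise multiplication. It is called the \emph{power group} of $G$. Dolinka~\cite{Dol} asked which finite power groups lack a finite identity basis, and Gusev and Volkov~\cite[Theorem~1.1]{GV} proved the following theorem for solvable $G$.

\begin{theorem}
\label{thm:power}
If $G$ is a finite non-abelian group, then the \ais\ $(\PG,\cup,\cdot)$ has no finite identity basis.
\end{theorem}

Their proof builds nested identities along a principal series of the semigroup $\PG$. It then appeals, through~\cite{GV22}, to a construction of Ka\v{d}ourek~\cite{Kad}. Dedekind groups (those with only normal subgroups) require in addition a theorem of Jackson, Ren, and Zhao~\cite{JRZ}.

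More is known today. Gao, Ren, Shao, and Yue~\cite{GRSY} showed that the semiring of non-empty subsets of a finite group $G$ has no finite identity basis exactly when $|G|\ge3$. Shao and Gao~\cite{SG} did the same for $\PG$, using finite modules and sparse random sets. Theorem~\ref{thm:power} also follows from a result of Wang, Yin, and Wang~\cite{WYW} and of Yue and Shao~\cite{YS} on finite \ais{}s whose variety contains the 3-element semiring $S_7$. Both proofs of that result combine the semilinearity of Parikh images with random set systems. The non-Dedekind case follows as well from the theorem of Ren, Yue, and Zhou~\cite{RYZ} that the 6-element Brandt semiring is inherently nonfinitely based.

So the statement of Theorem~\ref{thm:power} is not new. Our aim is a proof that uses explicit identities, treats all non-abelian groups alike, and needs none of these tools. Arrange variables in an array with few rows and very many columns, and read the array row by row. Under any substitution two columns get the same values, so the resulting word is bounded by the sum of the words obtained from it by non-trivial permutations of the columns. However, an identity in few variables cuts such a word in few places. It therefore leaves some row intact, and a single row determines the permutation.

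The closest earlier argument is that of~\cite{WYW}, which also bounds a product of distinct variables by a sum of words that identities in few variables cannot enlarge. We follow that outline. The difference is that the words in our sum are told apart by the order of their letters rather than by their sets of letters, and this makes the random construction unnecessary. Arrays of letters and the counting of cuts are familiar from Sapir's work on semigroup identities~\cite{Sap}.

We also reprove the other main results of~\cite{GV}. A binary relation on a finite set $X$ is a \emph{Hall relation} if it contains a permutation of $X$. These relations form an \ais\ $H(X)$ under union and composition.

\begin{theorem}
\label{thm:hall}
For a finite non-empty set $X$, the \ais\ $H(X)$ has a finite identity basis if and only if $|X|=1$.
\end{theorem}

An \emph{involution semigroup} is a semigroup with a unary operation that is an anti-automorphism and is its own inverse. Element-wise inversion is such an operation on $\PG$.

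\begin{theorem}
\label{thm:inv}
If $G$ is a finite non-Dedekind group, then the involution semigroup $(\PG,\cdot,{}^{-1})$ has no finite identity basis.
\end{theorem}

In~\cite{GV} this is proved for solvable $G$; we have not found the general case in the literature.

Sect.~\ref{sec:prelim} fixes terminology, and Sect.~\ref{sec:power} contains the entire proof of Theorem~\ref{thm:power}. The remaining sections are independent of that proof. In Sect.~\ref{sec:injections} we construct a semigroup of partial injections. In Sect.~\ref{sec:proofs} we use it to remove solvability from the general theorem of~\cite{GV} on block-groups and to deduce Theorems~\ref{thm:hall} and~\ref{thm:inv}.

\section{Preliminaries}
\label{sec:prelim}

Words are non-empty unless we say otherwise. A \emph{polynomial} over an alphabet $A$ is a finite non-empty set of words over $A$, thought of as their sum. Under union and element-wise concatenation, the polynomials form the free \ais\ $F(A)$; see~\cite{KP}. In particular, every semiring term can be written as a polynomial.

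For a word $p$ and a polynomial $Q$, the \emph{inequality} $p\le Q$ is the identity $p+Q=Q$. In $\PG$ it expresses inclusion. An identity $P=Q$ between polynomials is equivalent to the inequalities $p\le Q$ for $p\in P$ together with $q\le P$ for $q\in Q$.

A finite set of identities involves finitely many variables. Hence an algebra $S$ has no finite identity basis if, for every $n\ge2$, some algebra satisfies all identities of $S$ in at most $n$ variables but violates another identity of $S$.

\section{Proof of Theorem~\ref{thm:power}}
\label{sec:power}

Let $G$ be a finite non-abelian group. Fix $n$, put $r:=n+2$ and $m:=2^{r|G|}+1$, and let $A:=\{x_{i,j}\mid 1\le i\le r,\ 1\le j\le m\}$. For a permutation $\pi$ of $\{1,\dots,m\}$, define
\[
w_\pi:=\bigl(x_{1,\pi(1)}\cdots x_{1,\pi(m)}\bigr)\bigl(x_{2,\pi(1)}\cdots x_{2,\pi(m)}\bigr)\cdots\bigl(x_{r,\pi(1)}\cdots x_{r,\pi(m)}\bigr).
\]
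The $r$ bracketed factors are the \emph{rows} of $w_\pi$. Every letter of $A$ occurs in $w_\pi$ exactly once, and the order of the letters in any one row determines $\pi$. Let $L:=\{w_\pi\mid\pi\ne\id\}$.

\begin{lemma}
\label{lem:holds}
The inequality $w_{\id}\le L$ holds in $\PG$.
\end{lemma}

\begin{proof}
Since $m>|\PG|^r$, any substitution gives two of the $m$ columns $(x_{1,j},\dots,x_{r,j})$ the same tuple of values. If $\pi$ transposes these two columns, then $w_\pi$ lies in $L$ and has the same value as $w_{\id}$.
\end{proof}

\begin{lemma}
\label{lem:closed}
Let $p\le Q$ be an inequality in at most $n$ variables that holds in $\PG$. Let $\varphi$ substitute polynomials over $A$ for its variables, and let $a,b$ be possibly empty words over $A$. If $a\varphi(Q)b\subseteq L$, then $a\varphi(p)b\subseteq L$.
\end{lemma}

\begin{proof}
\emph{Step 1: we may assume that every variable of $Q$ occurs in $p$.} Substituting $\varnothing$ for the variables absent from $p$, we see that the inequality stays valid when all words involving them are deleted from $Q$. Some word remains, because $p$ can take a non-empty value.

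\emph{Step 2: every $q\in Q$ is a rearrangement of $p$.} As $G$ is non-abelian, it has an element $g$ with $g^2\ne1$, so that $g^2\notin\{1,g\}$. Send one letter $x\in A$ to $\{1,g\}$ and all other letters to $\{1\}$. Every word of $L$ takes the value $\{1,g\}$. Since $p\le Q$ holds in $\PG$, the value of every word of $a\varphi(p)b$ is contained in $\{1,g\}$. Such a word cannot contain $x$ twice, or else its value would contain $g^2$. As $x$ was arbitrary, no word of $a\varphi(p)b$ repeats a letter. In particular, $p$ repeats no variable.

Now fix a word $t\in a\varphi(p)b$; we must show that $t\in L$. We can write $t=a\psi(p)b$, where $\psi$ picks one word $\psi(y)\in\varphi(y)$ for each variable $y$ of $p$. Call $a$, $b$, and the words $\psi(y)$ \emph{pieces}. No two pieces share a letter. For $q\in Q$, the word $a\psi(q)b$ lies in $L$ and so contains every letter exactly once. Hence $q$ contains every variable of $p$ exactly once.

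\emph{Step 3: $Q$ consists of a single word.} Take $q,q'\in Q$, and let $a\psi(q)b=w_\pi$ and $a\psi(q')b=w_{\pi'}$. At most $n+1$ cuts divide $w_\pi$ into pieces, while $w_\pi$ has $n+2$ rows. So some row of $w_\pi$ lies within one piece. That piece is also a factor of $w_{\pi'}$, whence $\pi=\pi'$. The pieces thus stand in the same order in both words, that is, $q=q'$.

\emph{Step 4: this word $q$ equals $p$.} Otherwise two variables occur in $p$ and $q$ in opposite orders. Send them to $\{c\}$ and $\{d\}$, where $c,d\in G$ do not commute, and send all other variables to $\{1\}$. Then $p$ and $q$ evaluate to different singletons, contrary to $p\le q$.

Therefore $t=a\psi(q)b\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For $U,V\in F(A)$, write $U\sim V$ if
\[
aUb\subseteq L\iff aVb\subseteq L\qquad\text{for all possibly empty words $a,b$ over $A$.}
\]
This is a congruence on $F(A)$, since $a(U\cup W)b=aUb\cup aWb$ and $a(UW)b=\bigcup_{w\in W}aU(wb)$, and symmetrically for $WU$.

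Let $P=Q$ be an identity of $\PG$ in at most $n$ variables. Lemma~\ref{lem:closed}, applied to the inequalities that make it up, gives $\varphi(P)\sim\varphi(Q)$ for every substitution $\varphi$ into $F(A)$. So $F(A)/{\sim}$ satisfies all such identities. On the other hand, taking $a$ and $b$ empty shows that $\{w_{\id}\}\cup L\not\sim L$. Hence $F(A)/{\sim}$ violates the inequality of Lemma~\ref{lem:holds}. As $n$ was arbitrary, $\PG$ has no finite identity basis.
\end{proof}

\begin{remark}
The congruence $\sim$ is the one by which Pol\'ak~\cite{Pol} defines syntactic semirings. Step~1 is the observation on adjoined zeros made in~\cite{WRZ}; see also~\cite[Lemma~2.2]{SG}.
\end{remark}

\begin{remark}
The proof uses little about groups. It applies to any finite non-commutative \ais\ that has a multiplicative identity $1$, an element that is neutral for addition and absorbing for multiplication, and an element $e$ with $1\le e\ne e^2$. Non-commutativity is essential in Step~4, so the abelian case, settled in~\cite{SG}, is not covered.
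\end{remark}

\section{A semigroup of partial injections}
\label{sec:injections}

We view partial injections of a set as binary relations and compose them from left to right. A family of partial injections closed under composition, intersection, and converse ${}^{-1}$ is both an involution semigroup and an \ais, with intersection as addition. The \emph{Brandt monoid} $B_2^1$ is the family of all partial injections of $\{1,2\}$ other than the transposition.

Throughout this section, fix $n\ge2$ and a finite group $G$ of order $k$. We construct a family $T$ that satisfies the $n$-variable identities of $B_2^1$, but in which a law of $G$ moves a point. This is the strategy of~\cite{Kad,GV22}, where the law is written out by induction on the derived length. We obtain it instead from a sparse hypergraph, produced by the deletion method of Erd\H{o}s and Hajnal~\cite{EH}. Such hypergraphs were applied to semiring identities in~\cite{JRZ}.

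A \emph{cycle} of length $\ell\ge2$ in a family of quadruples consists of distinct members $e_1,\dots,e_\ell$ and distinct points $v_1,\dots,v_\ell$ such that $v_i$ and $v_{i+1}$ occur in $e_i$ for each $i$, with indices taken modulo $\ell$.

\begin{lemma}
\label{lem:random}
There are a set $V$ of finite size $M\ge2$ and a set $E$ of quadruples of distinct points of $V$ such that:
\begin{itemize}
\item[(i)] $E$ has no cycle of length at most $n$;
\item[(ii)] for each $B\subseteq V$ with $M/(2k)\le|B|\le M/2$, some $(a,b,c,d)\in E$ has $a,b,c\in B$ and $d\notin B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta:=1/(16k^3)$ and choose an integer $K$ with $(1-\delta)^K\le1/3$. Draw $KM$ quadruples from $V^4$ uniformly and independently. A \emph{defect} is a draw with a repeated entry, or a cycle of length at most $n$ among the draws. A draw has a repeated entry with probability at most $6/M$, and it contains two given points with probability at most $12/M^2$. So the expected number of defects is at most $6K+\sum_{\ell=2}^n(12K)^\ell$. By Markov's inequality, there is an integer $C$, independent of $M$, such that with probability at least $1/2$ there are at most $C$ defects.

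For a set $B$ as in (ii), each draw has the required form with probability at least $\delta$. The probability that some such $B$ has at most $C$ draws of this form is therefore at most $2^M(KM)^C(1-\delta)^{KM-C}$, which tends to $0$ as $M\to\infty$. For large $M$, some outcome thus has at most $C$ defects and more than $C$ suitable draws for every $B$. Delete one draw from each defect.
\end{proof}

For $e=(a,b,c,d)\in E$, put $\rho_e:=\{(a,b),(c,d)\}$, and say that $\rho_e$, $\rho_e^{-1}$, $\rho_e\rho_e^{-1}$, $\rho_e^{-1}\rho_e$ \emph{belong} to $e$. Let $T$ consist of all these partial injections and of all relations on $V$ with at most one pair. By (i), distinct quadruples share at most one point, so a product of elements belonging to distinct quadruples has at most one pair. A product of elements belonging to $e$ is empty or belongs to $e$. It follows that $T$ is closed under composition, and it is clearly closed under intersection and converse.

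For a colouring $\kappa\colon V\to\{1,2\}$ and $\rho\in T$, let $\kappa(\rho):=\{(\kappa(p),\kappa(q))\mid(p,q)\in\rho\}$.

\begin{lemma}
\label{lem:colour}
Let $U\subseteq T$ have at most $n$ elements. Let $D\subseteq V$ be a singleton, or the domain or range of an element of $U$, and let $p\in V\setminus D$. Then there is a colouring $\kappa$ such that $\kappa(p)\notin\kappa(D)$ and $\kappa(\rho)\in B_2^1$ for all $\rho\in U$.
\end{lemma}

\begin{proof}
Let $E'$ be the set of quadruples to which elements of $U$ belong. As $|E'|\le n$, it has no cycles at all. Call $\kappa$ \emph{good} on $(a,b,c,d)$ if it is constant on both blocks of one of the partitions $ac\,|\,bd$ and $ab\,|\,cd$. If $\kappa$ is good on every member of $E'$, then each $\kappa(\rho)$ with $\rho\in U$ is a single pair or a subset of the identity map, and so lies in $B_2^1$.

Consider the connected components of the hypergraph $E'$ on $V$. If the component of $p$ misses $D$, give it colour 2 and give all other points colour 1.

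Otherwise take a shortest chain of quadruples of $E'$ from $p$ to $D$. Let $e=(a,b,c,d)$ be its last member and $p'\notin D$ the point at which it enters $e$ (so $p'=p$ if the chain has one member). The set $D$ meets $e$ in a single point, in $\{a,c\}$, or in $\{b,d\}$. In each case one of the two partitions has $D\cap e$ in one block and $p'$ in the other. Give these blocks different colours. Since $E'$ has no cycles, the four points of $e$ lie in different components of $E'\setminus\{e\}$. We can therefore extend the colouring to $V$ so that it is constant on every component of $E'\setminus\{e\}$. It is then good on all of $E'$, and $\kappa(p)=\kappa(p')$. It is also constant on $D$, because $D$ lies either in a block of $e$ or in another member of $E'$.
\end{proof}

\begin{lemma}
\label{lem:local}
Every semiring or involution semigroup identity in at most $n$ variables that holds in $B_2^1$ also holds in $T$.
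\end{lemma}

\begin{proof}
Each such identity amounts to a set of inclusions $u_1\cap\dots\cap u_h\subseteq v$, where $u_1,\dots,u_h,v$ are words in at most $n$ variables and their converses. Suppose that such an inclusion holds in $B_2^1$ but fails under a substitution $\varphi$ into $T$. Take a pair $(s,t)$ that lies in every $\varphi(u_j)$ but not in $\varphi(v)$.

Apply the factors of $\varphi(v)$ to $s$ one after another. Either we finish at a point $p\ne t$, and then we put $D:=\{t\}$, or we reach a point $p$ outside the domain of the next factor, and then we let $D$ be that domain. Choose $\kappa$ by Lemma~\ref{lem:colour}, with $U$ the set of values of the variables. Then $\theta(y):=\kappa(\varphi(y))$ defines a substitution into $B_2^1$, and $\kappa(\varphi(w))\subseteq\theta(w)$ for every word $w$. Hence $(\kappa(s),\kappa(t))$ lies in every $\theta(u_j)$, and therefore in $\theta(v)$.

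In the first case, however, $\theta(v)$ sends $\kappa(s)$ to $\kappa(p)\ne\kappa(t)$. In the second case it is undefined at $\kappa(s)$, because the factor to be applied to $\kappa(p)$ has domain $\kappa(D)$. Both cases are contradictory.
\end{proof}

A \emph{law} of $G$ is a semigroup word that takes the value $1$ under every substitution into $G$.

\begin{lemma}
\label{lem:law}
There are laws $u,v$ of $G$ such that $T$ violates the identity $(uv)^Nu=(uv)^N$ for every $N\ge1$.
\end{lemma}

\begin{proof}
Take a variable $x_\rho$ for each $\rho\in T$. A word \emph{leads} from $p$ to $q$ if its value under $x_\rho\mapsto\rho$ sends $p$ to $q$. The empty word is allowed here, and it leads from each point to itself. Suppose that $w$ leads from $p$ to $q$, and let $z$ be the variable for $\{(q,p)\}$. Then $\overline w:=z(wz)^{k-1}$ leads from $q$ to $p$. As $w\overline w=(wz)^k$, the words $w$ and $\overline w$ take mutually inverse values under every substitution into $G$.

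List all substitutions of our variables into $G$ as $\alpha_1,\dots,\alpha_h$. For $0\le i\le h$, write $p\equiv_i q$ if some word leading from $p$ to $q$ is sent to $1$ by each of $\alpha_1,\dots,\alpha_i$. By the previous paragraph, $\equiv_i$ is an equivalence relation. The relation $\equiv_0$ has the single class $V$. We make two observations.

First, for $i<h$, each $\equiv_i$-class $B$ splits into at most $k$ classes of $\equiv_{i+1}$. Indeed, fix $p\in B$, and for each $q\in B$ choose a word $w_q$ witnessing $p\equiv_i q$. If $\alpha_{i+1}(w_q)=\alpha_{i+1}(w_{q'})$, then $\overline{w_q}\,w_{q'}$ witnesses $q\equiv_{i+1}q'$.

Second, no $\equiv_i$-class $B$ satisfies $M/(2k)\le|B|\le M/2$. Otherwise take $e=(a,b,c,d)$ as in Lemma~\ref{lem:random}(ii), and let $w$ witness $a\equiv_i c$. The variable $x:=x_{\rho_e}$ leads from $a$ to $b$ and from $c$ to $d$. With $\overline x$ leading from $b$ to $a$, the word $\overline x\,w\,x$ witnesses $b\equiv_i d$, although $b\in B$ and $d\notin B$.

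By induction on $i$, the two observations show that every $\equiv_i$ has a class of size greater than $M/2$. In particular, $s\equiv_h t$ for some $s\ne t$. So there are laws $u$ and $v$ of $G$ leading from $s$ to $t$ and from $t$ to $s$, respectively. Then $(uv)^Nu$ leads from $s$ to $t$, whereas $(uv)^N$ leads from $s$ to $s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:hall} and~\ref{thm:inv}}
\label{sec:proofs}

A semigroup is a \emph{block-group} if any two idempotents $e,f$ with $\{ef,fe\}=\{e,f\}$ are equal. For \ais{}s whose subgroups are solvable, the next result is~\cite[Theorem~4.2]{GV}. Its semiring half is also a consequence of~\cite{RYZ}.

\begin{theorem}
\label{thm:block}
Let $S$ be a finite \ais\ or a finite involution semigroup, and suppose that $(S,\cdot)$ is a block-group. If $B_2^1$ satisfies all identities of $S$, then $S$ has no finite identity basis.
\end{theorem}

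\begin{proof}
Choose $N\ge1$ such that all $N$th powers in $S$ are idempotent. Let $S^1$ be $S$ with an identity adjoined, and recall that $a,b\in S$ are \emph{$\mathcal R$-related} if $aS^1=bS^1$.

We first check the well-known fact that if $as=bs$ and the elements $a$, $b$, $as$ are $\mathcal R$-related, then $a=b$. Take $s',s''\in S^1$ with $ass'=a$ and $ass''=b$. The idempotents $f:=(ss')^N$ and $g:=(ss'')^N$ satisfy $af=bf=a$ and $ag=bg=b$. Put $h:=(fg)^N$. Since $fh=h$, the element $hf$ is idempotent, $h\cdot hf=hf$, and $hf\cdot h=h$. So $hf=h$, and $b=ah=ahf=bf=a$.

Next let $u,v$ be laws of the symmetric group $\Sym(S)$. We claim that $S$ satisfies
\begin{equation}
\label{eq:uv}
(uv)^Nu=(uv)^N.
\end{equation}
Fix a substitution into $S$. Let $e$ be the value of $(uv)^N$, and let $R$ be its $\mathcal R$-class. For $s\in S$, the map $a\mapsto as$, defined when both $a$ and $as$ lie in $R$, is injective by the fact just checked. Extend it to a permutation $\pi_s$ of $S$. Since $e^2=e$, multiplying $e$ by the value of any prefix of $(uv)^N$ gives an element of $R$. Hence the value of $(uv)^Nu$ is the image of $e$ under the product of the permutations $\pi_s$, where $s$ runs through the values of the successive letters of $u$. This product is the identity because $u$ is a law, and \eqref{eq:uv} follows.

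Now, given $n\ge2$, construct $T$ for $n$ and $G:=\Sym(S)$. By Lemma~\ref{lem:local}, $T$ satisfies all identities of $S$ in at most $n$ variables. By Lemma~\ref{lem:law}, it violates one of the identities \eqref{eq:uv}.
\end{proof}

Both $H(X)$ and $\PG$, for finite $X$ and $G$, are block-groups. Indeed, a non-empty idempotent of either semigroup contains all powers of some permutation or group element, and so it contains the identity. For two such idempotents $e,f$, each of $ef$ and $fe$ contains $e\cup f$, so $\{ef,fe\}=\{e,f\}$ forces $e=f$. If $e$ or $f$ is empty, the same equality makes both empty. It remains to locate $B_2^1$, which we do as in~\cite{GV}.

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
If $|X|=1$, then $H(X)$ is trivial and $x=y$ is a basis. Otherwise we may assume that $1,2\in X$. For $\beta\in B_2^1$, put
\[
\beta^\circ:=\{(i,j)\in\{1,2\}^2\mid(i,3-j)\notin\beta\}\cup\{(x,x)\mid x\in X\setminus\{1,2\}\}.
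\]
This relation contains the identity or the transposition of $1$ and $2$, so it lies in $H(X)$. The map $\beta\mapsto\beta^\circ$ is injective and turns intersections into unions.

For $i,l\in\{1,2\}$, we have $(i,3-l)\notin\beta^\circ\gamma^\circ$ exactly when each $j\in\{1,2\}$ satisfies $(i,3-j)\in\beta$ or $(j,l)\in\gamma$. Each alternative holds for at most one $j$, so this happens exactly when $(i,l)\in\beta\gamma$. Thus $\beta^\circ\gamma^\circ=(\beta\gamma)^\circ$. The \ais\ $B_2^1$ therefore embeds into $H(X)$, and Theorem~\ref{thm:block} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Choose a subgroup $H$ of $G$ and an element $g\in G$ that does not normalize it. Then $|H|>1$ and $|Hg^{\pm1}H|>|H|$. Put $g_1:=1$, $g_2:=g$, and $C_{ij}:=g_i^{-1}Hg_j$ for $i,j\in\{1,2\}$. Let $J$ be the set of all subsets of $G$ with more than $|H|$ elements. We have
\[
C_{ij}^{-1}=C_{ji},\qquad C_{ij}C_{jl}=C_{il},\qquad C_{ij}C_{j'l}\in J\ \text{ if } j\ne j'.
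\]
These rules show in particular that the four sets $C_{ij}$ are distinct. The set $J$ is closed under inversion and under multiplication by non-empty subsets. So $\{1\}$, the sets $C_{ij}$, and the members of $J$ form an involution subsemigroup of $\PG$. Sending $\{1\}$ to the identity map, $C_{ij}$ to $\{(i,j)\}$, and all members of $J$ to the empty map is a homomorphism onto $B_2^1$. Theorem~\ref{thm:block} now applies.
\end{proof}

\begin{remark}
Idempotents of an inverse semigroup commute, so inverse semigroups are block-groups. By Theorem~\ref{thm:block}, a finite inverse semigroup whose variety contains $B_2^1$ has no finite identity basis in the signature $(\cdot,{}^{-1})$. Ka\v{d}ourek~\cite{Kad} proved this when all subgroups are solvable.
\end{remark}

\begin{remark}
Our arguments do not decide whether $(\PG,\cdot,{}^{-1})$ has a finite identity basis when $G$ is a non-abelian Dedekind group, a question left open in~\cite{GV}.
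\end{remark}

\end{document}
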